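\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\bU}{\mathbf U}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\dec}{\mathrm{dec}}
\DeclareMathOperator{\dv}{div}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the axisymmetric steady Prandtl expansion with swirl}
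\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo, Li, Ma and Zhang justified the Prandtl expansion for steady
axisymmetric Navier--Stokes flows with swirl in a short pipe with a
no-slip wall. We give a short proof of their theorem, with the same
hypotheses, end conditions and uniqueness class. One multiplier replaces
their five energy estimates for the stream function, no boundary term
appears at the axis, and the correctors are constructed without corner
compatibility conditions. The uniform velocity error improves from
$\e^{11/4}$ to $\e^{13/4}$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $B_n$ be the unit ball of $\R^n$, and let
$\mathcal C_L=(0,L)\times B_2$ be a pipe with cylindrical coordinates
$(x,r,\theta)$. We look for axisymmetric solutions
$\bU=U\mathbf e_x-W\mathbf e_r+\Theta\mathbf e_\theta$ of
\begin{equation}\label{NS}
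 \bU\cdot\nabla\bU+\nabla P=\e\Delta\bU,\qquad
 \nabla\cdot\bU=0,\qquad \bU|_{r=1}=0.
\end{equation}
Away from the wall, they should converge as $\e\to0$ to the Euler flow
$\mathbf e_x+rK(r)\mathbf e_\theta$. Here $K(r)=H(r^2)$ for a given
$H\in C^\infty([0,1])$, and we put $\kappa=K(1)$. The boundary layer is
described in the variables
\[
 h=\sqrt\e,\qquad Y=1-r,\qquad y=Y/h.
\]
Each pair $Z=(\Gamma,S)$ of functions of $(x,r)$ defines a
divergence-free field $\bU[Z]$ by
\begin{equation}\label{velocity}
 U=2\Gamma+r\Gamma_r,\qquad W=r\Gamma_x,\qquad \Theta=rS.
\end{equation}

Fix $N\ge8$ and a smooth cutoff $\chi:[0,\infty)\to[0,1]$ with $\chi=1$
on $[0,\frac14]$ and $\chi=0$ on $[\frac12,\infty)$. The expansion is
built from Euler profiles $(\Gamma^i,S_e^i)(x,r)$ and Prandtl profiles
$(\psi^i,S_p^i)(x,y)$, $0\le i\le N$. They do not depend on $\e$, and
$(\Gamma^0,S_e^0)=(\frac12,K)$. With
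$\Gamma^{N+1}=\chi(Y)r^{-2}\psi^N(x,0)$ and $S_e^{N+1}=0$, put
\begin{equation}\label{ansatz}
\begin{aligned}
 Z_e=(\Gamma_e,S_e)&=\sum_{i=0}^{N+1}h^i(\Gamma^i,S_e^i),&\qquad
 Z_p=(\Gamma_p,S_p)&=\sum_{i=0}^Nh^i(-hr^{-2}\psi^i,S_p^i),\\
 Z_s=(\Gamma_s,s_s)&=Z_e+\chi(Y)Z_p,&
 \bU&=\bU[Z_s+\e^{\frac72}z].
\end{aligned}
\end{equation}
We denote the components \eqref{velocity} of $\bU[Z_s]$ by
$(u_s,w_s,rs_s)$. The remainder $z=(G,s)$ must be chosen so that $\bU$
solves \eqref{NS} with
\begin{equation}\label{ends}
\begin{aligned}
 (U,W_x,\Theta)&=(u_s,w_{s,x},rs_s)&&\text{at }x=0,\\
 (W,W_{xx},\Theta_x)&=(w_s,w_{s,xx},rs_{s,x})&&\text{at }x=L.
\end{aligned}
\end{equation}
We call the profiles \emph{admissible with bound $C_0$} if they solve
the Euler--Prandtl hierarchy and finitely many of their norms are at most
$C_0$; see Definition~\ref{def:adm}.

\begin{theorem}[Main Result]\label{thm:main}
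Let the entrance data satisfy the hypotheses of
Section~\ref{sec:leading}.
\begin{enumerate}
\item[(i)] There are $L_1,C_0>0$ such that admissible profiles with
bound $C_0$ exist on $[0,L]$ for every $0<L\le L_1$.
\item[(ii)] For each $C_0$ there are $L_0\in(0,L_1]$ and numbers
$\e_0(L)\in(0,L]$ with the following property. Let $0<L\le L_0$ and
$0<\e\le\e_0(L)$, and take any admissible profiles on $[0,L]$ with bound
$C_0$. Then the remainder problem \eqref{remainder} has exactly one
solution in the closed unit ball of the space $\mathscr Z_\e$ of
Section~\ref{sec:overview}. The field $\bU$ in \eqref{ansatz} satisfies
\eqref{NS} and \eqref{ends}, with a pressure $P\in H^1(\mathcal C_L)$
that is unique up to a constant, and
\begin{equation}\label{error}
 \|U-u_s\|_\infty+\|W-w_s\|_\infty+\|\Theta-rs_s\|_\infty
 \le C_L\e^{\frac N2-\frac34}\le C_L\e^{\frac{13}4}.
\end{equation}
\end{enumerate}
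\end{theorem}

This contains the theorem of Guo, Li, Ma and Zhang
\cite[Theorem~1.1]{GLMZ}, which concerns one family of admissible
profiles (Remark~\ref{rem:dictionary}) and gives the rates $\e^{11/4}$
for $U,W$ and $\e^3$ for $\Theta$. Our proof uses no result of
\cite{GLMZ}. Apart from standard Sobolev and elliptic theory, its only
input is the existence of a regular solution of the classical planar
Prandtl equation, on which \cite{GLMZ} also relies.

\subsection{Notation}\label{sec:notation}

We regard a function of $(x,r)$ as a function on
\[
 D=(0,L)\times B_4\ni(x,\xi),\qquad r=|\xi|,
\]
and call it \emph{radial}. Its regularity is always measured on $D$.
For scalar functions, $\nabla$ and $\Delta$ are the gradient and
Laplacian of $\R^5$. Thus $r\p_r=\xi\cdot\nabla_\xi$, and
$\Delta=\p_x^2+\p_r^2+\frac3r\p_r$ on radial functions. The wall is
$\Sigma=(0,L)\times\p B_4$.

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm
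of $L^2(D)$, normalized so that $\|f\|^2=\iint f^2r^3\,dr\,dx$ for radial
$f$. The subscripts $x=0$, $x=L$ and $\Sigma$ indicate integration over
these faces. Braces inside a norm stand for the sum of the norms of the
listed functions. We set $\rho=Y+h$ and
$\langle y\rangle=(1+y^2)^{1/2}$.

The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $N$,
$K$, $C_0$ and the entrance data, but not on $L$ or $\e$. A constant
$C_L$ may also depend on $L$. Throughout, $\e\le L\le\frac14$.

\subsection{Overview of the proof}\label{sec:overview}

For $Z=(\Gamma,S)$ and $Z'=(\Gamma',S')$, define
\begin{align*}
 \cT[\Gamma]&=(2\Gamma+r\Gamma_r)\p_x-\Gamma_x\,r\p_r,\\
 \cB(Z,Z')&=\bigl(\cT[\Gamma]\Delta\Gamma'+2SS'_x,\
                   \cT[\Gamma]S'-2\Gamma_xS'\bigr),\\
 \cE(Z)&=\cB(Z,Z)-\e(\Delta^2\Gamma,\Delta S).
\end{align*}
These differential expressions have smooth coefficients on $\overline D$.
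If $\bU=\bU[Z]$ and $\mathbf F=\bU\cdot\nabla\bU-\e\Delta\bU$, the usual
derivation of the axisymmetric vorticity and swirl equations gives
\begin{equation}\label{curl}
 \p_r\mathbf F^x-\p_x\mathbf F^r=r\,\cE_1(Z),\qquad
 \mathbf F^\theta=r\,\cE_2(Z).
\end{equation}
We therefore want $\cE(Z_s+\e^{7/2}z)=0$. Let
\begin{align*}
 \mathscr X&=\{G\in H^4(D)\text{ radial}:\ (G,G_{xx})|_{x=0}=0,\
       (G_x,G_{xxx})|_{x=L}=0,\ (G,G_r)|_\Sigma=0\},\\
 \mathscr V&=\{s\in H^2(D)\text{ radial}:\ s|_{x=0}=0,\ s_x|_{x=L}=0,\
       s|_\Sigma=0\},
\end{align*}
and let $\cL z=\cB(Z_s,z)+\cB(z,Z_s)-\e(\Delta^2G,\Delta s)$. The
remainder problem is
\begin{equation}\label{remainder}
 \cL z=-\e^{-\frac72}\cE(Z_s)-\e^{\frac72}\cB(z,z),\qquad
 z=(G,s)\in\mathscr X\times\mathscr V.
\end{equation}
We solve it in ordinary Sobolev norms, namely
\[
 \|z\|_*=\sum_{k=2}^4h^k\|G\|_{H^k}+\sum_{k=1}^2h^{k+1}\|s\|_{H^k},
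 \qquad |(F_1,F_2)|_*=h\|F_1\|+\|F_2\|.
\]

The space $\mathscr Z_\e$ of \cite{GLMZ} is $\mathscr X\times\mathscr V$
with the norm $\mathcal D[q]+\mathcal S_\e[s]$, where $q=G/u_s$ and
\begin{align*}
 \mathcal D[q]={}&h\|u_s\{q_{xx},q_{xr}\}\|
  +h^2\|\sqrt{u_s}\{q_{xxx},q_{xxr},\Delta_\xi q_x,h(\Delta_\xi q)_r\}\|\\
  &+h^4\|\{G_{xxxx},G_{xxxr},\Delta_\xi G_{xx},
       \sqrt{u_s}(\Delta_\xi G_x)_r,\Delta_\xi^2G\}\|\\
  &+h\|u_sq_{xr}\|_{x=0}+h\|u_sq_{xx}\|_{x=L}
   +\|\{h^{\frac32}q_{xr},h^{\frac52}\Delta_\xi q\}\|_\Sigma\\
  &+h^3\|\{\sqrt{u_s}G_{xxx},u_s\Delta_\xi G_x\}\|_{x=0}
   +h^3\|u_sG_{xxr}\|_{x=L},\\
 \mathcal S_\e[s]^2={}&h^2\|\sqrt{u_s}s_x\|^2+h^4\|\nabla s\|^2
  +h^6\bigl(\|s_{xx}\|^2+2\|s_{xr}\|^2+\|\Delta_\xi s\|^2\bigr)\\
  &+h^4\|s_x\|_{x=0}^2+h^4\|s_r\|_{x=L}^2+h^2\|\sqrt{u_s}s\|_{x=L}^2.
\end{align*}
We need this norm only to identify the uniqueness class, which is done in
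Lemma~\ref{lem:norms}.

The main point is the linear estimate $\|z\|_*\lesssim|\cL z|_*$. In
\cite{GLMZ}, the equation for $G$ is tested against $q_x$, $q_{xx}$,
$\Delta_\xi q$, $u_s\Delta_\xi G_{xx}$ and $G_{xxxx}$, and the five
resulting inequalities are closed together. We test it once, against
\begin{equation}\label{multiplier}
 \p_x(\omega Q),\qquad Q=\frac{G_x}{u_s},\qquad
 \omega=1-\frac x{\sqrt L}.
\end{equation}
Differentiating before dividing has two effects. The Rayleigh terms
become exactly $\dv(u_s^2\nabla Q)$, and $Q$ vanishes at the outlet.
The slope of $\omega$ then makes the Rayleigh terms produce
$L^{-1/2}\|u_s\nabla Q\|^2$, while the viscous term produces
$\e\|\sqrt{u_s}\Delta Q\|^2$. Every error contains a factor
$\|\nabla Q\|$, which is small relative to these two quantities. All
higher derivatives come from the elliptic estimate for $\Delta^2$. The
computation is carried out in the Cartesian coordinates of $D$, where the
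axis consists of interior points.

For the profiles, we use the fact that no end data are prescribed for the
correctors. We solve their equations on larger domains and restrict, so
that there are no corners.

\subsection{Other works}\label{sec:other}

The theorem and its formulation are due to Guo, Li, Ma and Zhang
\cite{GLMZ}. From their paper we also take the truncation in
\eqref{ansatz}, the reflections across the two ends, the multipliers $s$
and $s_x$ for the swirl, and the use of the Fredholm alternative. They
use the lift to $\R^5$ for regularity and embeddings. This lift is
classical for axisymmetric flows; see for instance Ni \cite{Ni}.

In the plane, the quotient of the normal velocity by $u_s$ was used by Guo
and Nguyen \cite{GN} for a moving wall. Guo and Iyer \cite{GI21,GI23}
treated the wall at rest. The favorable wall term in Step~3 of
Proposition~\ref{prop:main} is their discovery, and Step~5 is a variant
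of their Hardy-type inequality. Iyer \cite{Iyer} used multipliers with a
weight decreasing linearly in $x$.

The work closest to ours in method is that of Gao and Zhang \cite{GZ}.
For planar flows with Dirichlet data at both ends, they obtain a short
stability proof by testing with the analogues of $q$ and $(L-x)q$. Under
\eqref{ends}, the second of these leaves an inlet term of the wrong sign.
The multiplier \eqref{multiplier} carries their use of a weight over to
these end conditions, one derivative higher. The unknown used in
Lemma~\ref{lem:inner}(c) comes from linearizing the von Mises transform
\cite{OS}, and is closely related to the good variables of
\cite{GI21,IM1}. For other regimes, see G\'erard-Varet and Maekawa
\cite{GVM} on periodic shear layers, and Iyer and Masmoudi \cite{IM2} on
expansions that are global in $x$.

\section{Construction of the profiles}\label{sec:profiles}

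Let $C^m_\dec$ be the space of $C^m$ functions of $x$ and $y\ge0$ for
which $\sup\langle y\rangle^m|\p_x^j\p_y^kf|$ is finite whenever
$j+k\le m$. The hypotheses below involve an integer $M$. We say that a
function is \emph{regular} if it is $C^m$, and \emph{decaying} if it lies
in $C^m_\dec$, for an $m$ that can be made arbitrarily large by increasing
$M$. The construction has finitely many steps, and a finite order of
regularity of the output of a step requires only a finite order of its
input. Hence some finite $M=M(N)$ suffices.

\subsection{The leading Prandtl profile}\label{sec:leading}

The entrance data $U_{\rm in}(y)$ and $S_{\rm in}(y)$ are smooth and, for
some $\sigma_0>0$, satisfy
\begin{gather*}
 U_{\rm in}(0)=S_{\rm in}(0)=0,\qquad U_{\rm in}'(0)>0,\qquad
 U_{\rm in}>0\ \text{ for }y>0,\\
 e^{\sigma_0y}\p_y^j(U_{\rm in}-1,S_{\rm in}-\kappa)\in L^\infty
 \qquad(0\le j\le4M).
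\end{gather*}
The leading axial layer $\bar u$ solves the Prandtl equation
\begin{equation}\label{prandtl}
 \cH\bar u=0,\qquad \bar u(0,y)=U_{\rm in}(y),\qquad
 \bar u(x,0)=0,\qquad\bar u(x,\infty)=1,
\end{equation}
where
\[
 \cH=\bar u\p_x+\bar w\p_y-\p_y^2,\qquad \bar w=-\int_0^y\bar u_x.
\]
As in \cite{GLMZ}, we assume compatibility to order $M$ at the corner. For
$U_{\rm in}$ this means $U_{\rm in}''(0)=U_{\rm in}'''(0)=0$ together with
the conditions of \cite[Definition~2.1]{GI21}. For $S_{\rm in}$, let
$\sum_jx^jS_j(y)$ be the formal solution of $\cH S=0$ with
$S_0=S_{\rm in}-\kappa$. We require $S_1,\dots,S_M$ to be smooth up to
$y=0$ and to vanish there.

\begin{theorem}[{Oleinik \cite[Theorem~2.1.1]{OS}; Guo--Iyer
\cite[Theorem~1.2]{GI21}}]\label{thm:GI}
Under these hypotheses on $U_{\rm in}$, there are $L_1,\sigma>0$ such that
\eqref{prandtl} has a solution on $[0,L_1]\times\R_+$ with
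$e^{\sigma y}\p_x^j\p_y^k(\bar u-1)\in L^\infty$ for $2j+k\le M$.
\end{theorem}

In \cite{GI21} the decay rate of the data is assumed large. As noted in
\cite{GLMZ}, the symmetry $\bar u\mapsto\bar u(a^2x,ay)$ reduces any
positive rate to that case.

Since $\bar u_x(x,0)=0$, we have
$|\bar u_x|\lesssim\min\{y,1\}\sim U_{\rm in}$. After decreasing $L_1$,
we thus have
\begin{equation}\label{ubar}
 \bar u-1\text{ is decaying},\qquad \bar u\sim\min\{y,1\},\qquad
 \bar u_{yy}(x,0)=0,
\end{equation}
the last identity being \eqref{prandtl} at $y=0$. We extend $\bar u$ to
all $x\in\R$ so that \eqref{ubar} persists. To do so, use a finite-order
reflection in $x$ to reach a slightly larger interval, and compose with a
smooth map of $\R$ into that interval which is the identity on $[0,L_1]$
and is constant near $\pm\infty$. The formulas above then define $\bar w$
and $\cH$ for all $x$. The extension need not solve \eqref{prandtl}.

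\subsection{Coefficient equations}\label{sec:coeff}

The expression $\cE(Z_e)$ is a polynomial in $h$ without constant term.
With $K_1=2K+rK'$, its coefficient of $h^i$ is
\begin{equation}\label{outer}
 \bigl(\p_x(\Delta\Gamma^i+2KS_e^i)-f_1^i,\
       \p_x(S_e^i-K_1\Gamma^i)-f_2^i\bigr),
\end{equation}
where $f_1^i,f_2^i$ are differential polynomials, with smooth
coefficients, in the Euler profiles of index less than $i$.

In the region $Y\le\frac14$, define $I_1,I_2$ by
$\cE(Z_s)-\cE(Z_e)=(h^{-1}I_1,I_2)$. Then
\begin{align*}
 I_1&=(u_s\p_x+w_s\p_Y-\e\Delta)(h\Delta\Gamma_p)
      +h\cT[\Gamma_p]\Delta\Gamma_e+h\p_x(2S_eS_p+S_p^2),\\
 I_2&=(u_s\p_x+w_s\p_Y-2r^{-1}w_s-\e\Delta)S_p
      +(\cT[\Gamma_p]-2\Gamma_{p,x})S_e.
\end{align*}
Writing $u_e^i=2\Gamma^i+r\Gamma^i_r$, so that $u_e^{N+1}=0$ in this
region, we have
\begin{equation}\label{innerfields}
\begin{gathered}
 u_s=\sum_{i=0}^Nh^i\bigl(u_e^i+r^{-1}\psi_y^i\bigr),\qquad
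 \frac{w_s}h=\sum_{i=0}^Nh^i\bigl(r\Gamma_x^{i+1}-r^{-1}\psi_x^i\bigr),\\
 h\Delta\Gamma_p=-r^{-2}\sum_{i=0}^Nh^i
   \bigl(\psi^i_{yy}+hr^{-1}\psi_y^i+h^2\psi_{xx}^i\bigr).
\end{gathered}
\end{equation}
Hence $I_1$ and $I_2$ are finite sums of terms
\begin{equation}\label{terms}
 h^ja(x,Y)f(x,y),\qquad j\ge0.
\end{equation}
Here $a$ involves powers of $r$ and at most three derivatives of an Euler
profile, and $f$ is a nonempty product of derivatives of order at most
four of Prandtl profiles. Expanding $a(x,hy)$ by Taylor's formula defines
the coefficients $I_1^i(x,y)$ and $I_2^i(x,y)$ of $h^i$.

\begin{definition}\label{def:adm}
The profiles are \emph{admissible on $[0,L]$ with bound $C_0$} if
$1+\psi^0_y=\bar u$, $\kappa+S_p^0(0,y)=S_{\rm in}(y)$, and the following
hold for $0\le i\le N$.
\begin{enumerate}
\item[(P1)] The norms of $\Gamma^i,S_e^i$ in $C^{N+5}(\overline D)$ and
of $\psi^i,S_p^i$ in $C_\dec^{N+5}$ are at most $C_0$.
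\item[(P2)] At the wall, $\psi_y^i=-u_e^i$, $S_p^i=-S_e^i$ and
$\Gamma_x^{i+1}=\psi_x^i$.
\item[(P3)] The coefficient of $h^i$ in $\cE(Z_e)$ vanishes, and
$I_1^i=I_2^i=0$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:dictionary}
The profiles fixed in \cite[Section~2]{GLMZ} are of this kind. In the
notation of that paper, take $\Gamma^i=\Gamma_e^i$,
$S_p^i=\widetilde S_p^i$ and
$\psi^i=-\int_y^\infty(\widetilde u_p^i-t\,\widetilde u_p^{i-1})(x,t)\,dt$.
Their truncated approximation is then $\bU[Z_s]$, and their remainder
system is \eqref{remainder}. Condition (P1) is the uniform regularity with
which their profiles are chosen, (P2) is their matching condition, and
(P3) results from their coefficient equations on eliminating the pressure
by \eqref{curl}. We do not need pressure profiles, because $\bU$
determines $P$. The pressure remainder of \cite{GLMZ} is
$\e^{-7/2}(P-p_s)$, where $p_s$ is their approximate pressure.
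\end{remark}

We now identify the leading terms of $I^i$. Put
$\phi^i=\psi^i-\psi^i(x,0)$ and
\[
 \cP\phi=\cH\phi_y+\bar u_x\phi_y-\bar u_y\phi_x.
\]
Since $\bar u_x+\bar w_y=0$,
\begin{equation}\label{dP}
 \p_y\cP\phi=\cH\phi_{yy}+\bar u_{xy}\phi_y-\bar u_{yy}\phi_x.
\end{equation}
By (P2), the three quantities in \eqref{innerfields} have leading
coefficients $\bar u$, $\bar w$ and $-\bar u_y$. For $i\ge1$, the profiles
$\psi^i$ and $\Gamma^{i+1}$ first enter them at order $h^i$, where they
contribute $\phi_y^i$, $-\phi_x^i$ and $-\phi_{yy}^i$. Therefore
\begin{equation}\label{inner}
\begin{aligned}
 I_1^0&=-\p_y\cH\bar u=0,&\qquad I_2^0&=\cH S_p^0,\\
 I_1^i&=-\p_y\cP\phi^i+g_1^i,& I_2^i&=\cH S_p^i-g_2^i\qquad(1\le i\le N).
\end{aligned}
\end{equation}
The function $g_1^i$ is determined by the Euler profiles of index at most
$i$ and the Prandtl profiles of index less than $i$. The function $g_2^i$
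is determined by these and by $\psi^i$. By \eqref{terms}, both are
decaying if those Euler profiles are regular and those Prandtl profiles
are decaying.

\subsection{Euler correctors}

We decrease $L_1$ so that $18L_1^2\|KK_1\|_\infty<1$.

\begin{lemma}\label{lem:outer}
Let $f_1,f_2$ be regular radial functions on
$[0,L_1]\times\overline{B_4}$, and let $g(x)$ be regular. There are
regular radial functions $\Gamma,S$ with
\[
 \p_x(\Delta\Gamma+2KS)=f_1,\qquad\p_x(S-K_1\Gamma)=f_2,\qquad
 \Gamma|_{r=1}=g.
\]
\end{lemma}

\begin{proof}
With $S=K_1\Gamma+\int_0^xf_2$, it is enough to solve
$(\Delta+2KK_1)\Gamma=\int_0^x(f_1-2Kf_2)$. Choose a smooth domain
$\mathcal O$, invariant under rotations of $\xi$, with
\[
 (0,L_1)\times B_4\subset\mathcal O\subset(-L_1,2L_1)\times B_4.
\]
Extend $f_1,f_2,g$ in $x$, and impose $\Gamma=g(x)$ on $\p\mathcal O$.
This Dirichlet problem is coercive by Poincar\'e's inequality in $x$ and
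the choice of $L_1$. Its solution is regular on $\overline{\mathcal O}$,
since $KK_1$ is smooth in $\xi$, and it is radial by uniqueness.
\end{proof}

\subsection{The inner profiles}

All the linear inner equations reduce to the following one. For an
integer $n\ge4$, put $\varpi=\langle y\rangle^{2n}$ and
$\mathbb H^j=H^j(\R_+;\varpi\,dy)$, and let $M$ be large in terms of $n$.

\begin{lemma}\label{lem:model}
Let $\cK(x)$, $x\in\R$, be linear operators such that $\p_x^i\cK(x)$ is
bounded on $\mathbb H^j$, uniformly in $x$, for $i,j\le n$. Let
$f\in C_\dec^{n+1}$ vanish unless $x_0\le x\le x_1$. Then the equation
\[
 \cH v+\cK v=f\quad\text{on }\R\times\R_+,
\]
with either of the conditions $v(x,0)=0$ and $v_y(x,0)=0$, has a solution
that vanishes for $x\le x_0$ and lies in $C_\dec^{n-2}$ over bounded
intervals of $x$.
\end{lemma}

\begin{proof}
Multiplying $v$ and $f$ by $e^{-\Lambda x}$ replaces $\cH$ by
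$\cH+\Lambda\bar u$. The corresponding bilinear form is
\[
 \mathfrak a(v,\varphi)=\iint
 \bigl(\bar uv_x+\Lambda\bar uv+\bar wv_y+\cK v\bigr)\varphi\varpi
 +v_y(\varphi\varpi)_y.
\]
In this proof, $|\cdot|$ is the norm of $L^2(\R;\mathbb H^0)$.
Integrating the first term by parts gives
\[
 \mathfrak a(v,v)\ge\Lambda|\sqrt{\bar u}\,v|^2+\tfrac12|v_y|^2-C|v|^2.
\]
From \eqref{ubar} and
$\int_0^\delta v^2\le2\int_\delta^{2\delta}v^2
+2\delta^2\int_0^{2\delta}v_y^2$ we get
$|v|^2\lesssim\delta^2|v_y|^2+\delta^{-1}|\sqrt{\bar u}\,v|^2$ for
$\delta\le1$. Taking $\delta$ small and then $\Lambda$ large, we obtain
\begin{equation}\label{coercive}
 \mathfrak a(v,v)\ge\tfrac14|v_y|^2+(1+n\|\bar u_x\|_\infty)|v|^2.
\end{equation}

Let $V=\mathbb H^1$ in the Neumann case and
$V=\{v\in\mathbb H^1:v(0)=0\}$ in the Dirichlet case. Let $V_R$ consist of
the elements of $L^2(\R;V)$ whose Fourier transform in $x$ is supported in
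$[-R,R]$. The form $\mathfrak a$ is bounded on $V_R$, so Lax--Milgram
gives $v\in V_R$ with $\mathfrak a(v,\varphi)=\iint f\varphi\varpi$ for
all $\varphi\in V_R$. For $j\le n$, the choice
$\varphi=(-1)^j\p_x^{2j}v$ gives
\[
 \mathfrak a(\p_x^jv,\p_x^jv)+j\iint\bar u_x(\p_x^jv)^2\varpi
 \le C|\p_x^jv|\Bigl(|\p_x^jf|
       +\sum_{i<j}\bigl(|\p_x^iv|+|\p_x^iv_y|\bigr)\Bigr).
\]
By \eqref{coercive} and induction on $j$, $v$ is bounded in $H^n(\R;V)$
independently of $R$. A weak limit as $R\to\infty$ solves the equation
and the boundary condition.

Solving the equation for $v_{yy}$ gives, successively,
$v\in H^{n-j}(\R;\mathbb H^{j+1})$ for $j\le n$. Sobolev embedding then
gives $v\in C_\dec^{n-2}$. Finally, multiply the equation by $v\varpi$ and
integrate over $x<x_0$. The boundary term at $x=x_0$ is nonnegative, so
the computation leading to \eqref{coercive} shows that $v=0$ for
$x\le x_0$.
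\end{proof}

\begin{lemma}\label{lem:inner}
Let $f(x,y)$ be decaying and $g(x)$ regular, for $0\le x\le L_1$.
\begin{enumerate}
\item[(a)] There is a decaying $S$ with $\cH S=f$ and $S(x,0)=g$.
\item[(b)] There is a decaying $S$ with $\cH S=0$, $S(x,0)=-\kappa$ and
$S(0,y)=S_{\rm in}-\kappa$.
\item[(c)] There is $\phi$, with $\phi_y$ decaying, such that
$\cP\phi=f$, $\phi(x,0)=0$ and $\phi_y(x,0)=g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $f$ and $g$ to $x\in\R$ with compact support in $x$. For (a),
subtract $g(x)\chi(y)$ and apply Lemma~\ref{lem:model} with $\cK=0$.

For (b), let $T=\sum_{j\le n+2}x^jS_j$. By the compatibility hypothesis,
$T$ is decaying and $T(x,0)=-\kappa$. Moreover $\p_x^j\cH T=0$ at $x=0$
for $j\le n+1$. We may therefore extend $-\cH T$ by zero to $x<0$, cut it
off beyond $x=L_1$, and use it as the source in Lemma~\ref{lem:model},
with $x_0=0$, $\cK=0$ and $v(x,0)=0$. Take $S=T+v$.

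For (c), note that $\cP\phi=-\phi_{yyy}$ at $y=0$ whenever $\phi(x,0)=0$.
After subtracting $\chi(y)\bigl(g(x)y-\frac16f(x,0)y^3\bigr)$ from $\phi$,
we may thus assume $g=0$ and $f(x,0)=0$. By \eqref{ubar}, the function
$\mu=\bar u_{yy}/\bar u$ is decaying. Given $v$, define $\phi$ for each
$x$ by
\begin{equation}\label{volterra}
 \phi_{yy}-\mu\phi=v,\qquad\phi=\phi_y=0\ \text{ at }y=0.
\end{equation}
When we substitute $\phi_{yy}=v+\mu\phi$ in \eqref{dP}, the terms
containing $\phi_x$ cancel. What remains is $\p_y\cP\phi=\cH v+\cK v$,
where
\[
 \cK v=(\cH\mu-\mu^2)\phi+(\bar u_{xy}+\mu\bar w-2\mu_y)\phi_y-\mu v.
\]
Gronwall's inequality in \eqref{volterra} gives
$|\phi|/y+|\phi_y|\lesssim\|v\|_{L^1_y}\lesssim\|v\|_{\mathbb H^0}$.
Differentiating \eqref{volterra} with respect to the parameter $x$ gives
the same bound for the $x$-derivatives of the map $v\mapsto\phi$. Higher
$y$-derivatives are read off from \eqref{volterra}. Since the
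coefficients of $\cK$ are decaying, $\cK$ satisfies the hypothesis of
Lemma~\ref{lem:model}.

Let $v$ solve $\cH v+\cK v=f_y$ with $v_y(x,0)=0$. Then $\cP\phi-f$ is
independent of $y$, and at $y=0$ it equals $-\phi_{yyy}=-v_y=0$. Thus
$\cP\phi=f$. Since $\phi_{yy}=v+\mu\phi$ is decaying, so is $\phi_y-c(x)$
for some function $c$. Letting $y\to\infty$ in $\cP\phi=f$ gives $c'=0$.
As $\phi=0$ for $x\le x_0$, we conclude that $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Let $\psi^0=\int_y^\infty(1-\bar u)$, and take $S_p^0$ from
Lemma~\ref{lem:inner}(b). For $i=1,\dots,N$ we proceed as follows.
Lemma~\ref{lem:outer} gives $(\Gamma^i,S_e^i)$ for which \eqref{outer}
vanishes and $\Gamma^i|_{r=1}=\psi^{i-1}(x,0)$. Lemma~\ref{lem:inner}(c),
with $f=-\int_y^\infty g_1^i$ and $g=-u_e^i|_{r=1}$, gives $\phi^i$, and we
put $\psi^i=-\int_y^\infty\phi^i_y$. Lemma~\ref{lem:inner}(a), with
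$f=g_2^i$ and $g=-S_e^i|_{r=1}$, gives $S_p^i$. By \eqref{inner} and the
definition of $\Gamma^{N+1}$, these profiles are admissible on $[0,L_1]$.
Their restrictions to $[0,L]$ are admissible with the same bound.
\end{proof}

\subsection{Estimates for the approximate solution}

From now on we work with arbitrary admissible profiles with bound $C_0$.
We abbreviate
\[
 u=u_s,\qquad\gamma=\p_x\Gamma_s=w_s/r,\qquad\beta=\Delta\Gamma_s.
\]

\begin{proposition}\label{prop:approx}
We have $u=\gamma=s_s=0$ on $\Sigma$. For small $\e$, the following
bounds hold on $D$:
\begin{gather}
 h^{-1}|\p_x^j\nabla_\xi^k(\Gamma_s-\tfrac12)|+|\p_x^j\nabla_\xi^ks_s|
   \lesssim\rho^{-k}\qquad(j+k\le5),\label{A1}\\
 |\p_x^j\nabla_\xi^ku|\lesssim\rho^{-k}\quad(j+k\le4),\qquad
 |\p_x^j\nabla^2\Gamma_s|\lesssim\rho^{-1}\quad(j\le2),\label{A2}\\
 u\sim Y/\rho,\qquad
 |u_x|+|s_s|+|s_{s,x}|+h^{-1}|\gamma|\lesssim u,\label{A3}\\
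 h|\cE_1(Z_s)|+|\cE_2(Z_s)|\lesssim h^{N+1}.\label{A4}
\end{gather}
\end{proposition}

\begin{proof}
The wall values follow from \eqref{innerfields} and (P2). Since
$\rho=h(1+y)$, a Prandtl profile $f$ satisfies
$|\p_x^j\p_Y^kf|\lesssim h^{-k}\langle y\rangle^{-k}\lesssim\rho^{-k}$.
This gives \eqref{A1}, and \eqref{A2} follows because $h\le\rho\le2$.

By (P1), the difference $u-\bar u(x,y)$ is $O(h)$, and its $Y$-derivative
is $O(1)$. It vanishes at the wall, so it is $O(h\min\{y,1\})$. Hence
$u\sim\min\{y,1\}\sim Y/\rho$ by \eqref{ubar}. Each of
$u_x,s_s,s_{s,x},h^{-1}\gamma$ is bounded, vanishes at the wall, and has
$Y$-derivative $O(h^{-1})$. This proves \eqref{A3}.

By (P3), $\cE(Z_e)=O(h^{N+1})$. For $Y\le\frac14$, Taylor's formula in
\eqref{terms}, with (P1) and (P3), gives $I_1,I_2=O(h^{N+1})$. For
$Y\ge\frac14$, the decay in (P1) makes $Z_s-Z_e$ of size $O(h^{N+1})$ in
$C^4$. This proves \eqref{A4}.
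\end{proof}

\section{Preliminary estimates}\label{sec:prelim}

If $f\in H^1(D)$ vanishes at $x=0$ or at $x=L$, integration in $x$ gives
\begin{equation}\label{poincare}
 \|f\|\le L\|f_x\|,\qquad\|f\|_{x=0}^2\le2\|f\|\|f_x\|\le2L\|f_x\|^2.
\end{equation}
Put $d=1-r^2\sim Y$. If $f\in H^{k+1}(D)$ vanishes on $\Sigma$, we have
Hardy's inequalities
\begin{equation}\label{hardy}
 \|f/Y\|\lesssim\|\nabla f\|,\qquad
 \|f/d\|_{H^k}\lesssim\|f\|_{H^{k+1}}.
\end{equation}
They follow from $f/Y=\int_0^1f_Y(\cdot,tY)\,dt$ and Minkowski's
inequality near the wall, together with Poincar\'e's inequality in $B_4$.

\begin{lemma}[Elliptic estimates]\label{lem:elliptic}
The maps $\Delta^2:\mathscr X\to L^2_{\rm rad}(D)$ and
$\Delta:\mathscr V\to L^2_{\rm rad}(D)$ are isomorphisms. For
$G\in\mathscr X$ and $s\in\mathscr V$,
\[
 \|G\|_{H^4}\lesssim\|\Delta^2G\|,\qquad
 \|s\|_{H^2}\lesssim\|\Delta s\|,\qquad
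 \|G\|_{H^3}^2\lesssim\|G\|_{H^2}\|G\|_{H^4}.
\]
\end{lemma}

\begin{proof}
Extend functions on $D$ to $\R\times B_4$ so that they are odd about $x=0$
and even about $x=L$, hence $4L$-periodic. The end conditions in
$\mathscr X$ and $\mathscr V$ say exactly that the extension is locally
$H^4$ and $H^2$, respectively.

Let $k\in\{1,2\}$. By Lax--Milgram and Poincar\'e's inequality in $B_4$,
the periodic problem $\Delta^kv=f$ with zero Dirichlet data has a unique
$H^k$ solution. This solution has the symmetries of $f$, and
$\|v\|_{H^k}\lesssim\|f\|$. Put $D_a=(-a,a)\times B_4$. Local regularity
for the Dirichlet problem at a smooth boundary \cite[Section~9]{Agmon}
gives
\[
 \|v\|_{H^{2k}(D_1)}\le C\bigl(\|f\|_{L^2(D_2)}+\|v\|_{H^k(D_2)}\bigr).
\]
A Sobolev norm of an extended function over $D_1$ or $D_2$ is comparable
to $L^{-1/2}$ times the same norm over $D$. This gives the first two
bounds, uniformly in $L$. The third follows in the same way from the
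interpolation inequality on $D_1$.
\end{proof}

\begin{lemma}[Division by $u$]\label{lem:division}
The function $\alpha=u_x/u$ satisfies
$|\alpha|+\rho|\nabla_\xi\alpha|\lesssim1$. If $G\in\mathscr X$, then
$Q=G_x/u$ belongs to $H^2(D)$, and
\begin{equation}\label{Qbc}
 Q=0\ \text{ on }\Sigma\text{ and at }x=L,\qquad
 Q_x=-\alpha Q\ \text{ at }x=0.
\end{equation}
Moreover, $q=G/u$ satisfies
$h^2\|q\|_{H^2}+h^3\|q\|_{H^3}\lesssim\sum_{k=2}^4h^k\|G\|_{H^k}$.
\end{lemma}

\begin{proof}
Let $\nu=d/u\sim\rho$. We claim that
$|\p_x^j\nabla_\xi^k\nu|\lesssim\rho^{1-k}$ for $j+k\le3$. For $Y\ge h$
this follows from \eqref{A2} and $u\sim1$. For $Y\le h$, the function
$hu/Y=h\int_0^1u_Y(x,tY)\,dt$ is comparable to $1$, and its derivatives
$\p_x^j\p_Y^k$ are $O(h^{-k})$. This proves the claim, and with it the
bounds for $\alpha=-\nu_x/\nu$.

Let $g=G/d$. By \eqref{hardy}, $\|g\|_{H^k}\lesssim\|G\|_{H^{k+1}}$ for
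$k\le3$. Also $g=-G_r/2=0$ on $\Sigma$, so
$\|g/Y\|\lesssim\|G\|_{H^2}$. Hence $Q=\nu g_x$ lies in $H^2$ and vanishes
on $\Sigma$. The other conditions in \eqref{Qbc} restate $G_x|_{x=L}=0$
and $G_{xx}|_{x=0}=0$.

Leibniz' rule in $G=dg$ gives $\|Y\nabla^kg\|\lesssim\|G\|_{H^k}$ for
$k\le3$. Since $q=\nu g$ satisfies
$|\nabla^kq|\lesssim\sum_{j\le k}\rho^{1-j}|\nabla^{k-j}g|$, we obtain
\[
 \|q\|_{H^2}\lesssim\|G\|_{H^2}+h\|G\|_{H^3},\qquad
 \|q\|_{H^3}\lesssim h^{-1}\|G\|_{H^2}+\|G\|_{H^3}+h\|G\|_{H^4}.
 \qedhere
\]
\end{proof}

\begin{lemma}[Comparison of norms]\label{lem:norms}
For $z=(G,s)\in\mathscr X\times\mathscr V$,
\[
 [z]:=h^4\|G\|_{H^4}+h^3\|s\|_{H^2}\lesssim\|z\|_{\mathscr Z_\e}
 \le C_Lh^{-\frac32}\|z\|_*.
\]
\end{lemma}

\begin{proof}
The norm of $\mathscr Z_\e$ dominates $h^4\|\Delta^2G\|+h^3\|\Delta s\|$,
so Lemma~\ref{lem:elliptic} gives the first inequality. For the second,
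let $\|z\|_*=1$. By Lemma~\ref{lem:division}, the interior terms of
$\|z\|_{\mathscr Z_\e}$ are $O(h^{-1})$. The trace inequality
$\|f\|_{L^2(\p D)}^2\le C_L\|f\|\|f\|_{H^1}$ bounds the traces of
$\nabla^2q$, $s$ and $\nabla s$ by $C_Lh^{-5/2}$, and each of these occurs
with a factor of at most $h$. It bounds the traces of $\nabla^3G$ by
$C_Lh^{-7/2}$, and these occur with the factor $h^3$.
\end{proof}

\begin{lemma}[Return to three dimensions]\label{lem:3d}
For radial $G,s$ and $k=1,2$,
\[
 \|\bU[(G,s)]\|_{H^k(\mathcal C_L)}\lesssim\|G\|_{H^{k+1}}+\|s\|_{H^k}.
\]
\end{lemma}

\begin{proof}
By density we may assume that $G,s$ are smooth. Identify $\mathcal C_L$
with the slice $\xi_3=\xi_4=0$ of $D$. The Cartesian components of the
field are
\[
 2G+\xi\cdot\nabla_\xi G,\qquad-\xi_1G_x-\xi_2s,\qquad-\xi_2G_x+\xi_1s.
\]
Their derivatives of order at most $k$ are bounded by a constant times
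the radial function
\[
 f=r\bigl(|\nabla^{k+1}G|+|\nabla^ks|\bigr)
   +\sum_{j\le k}|\nabla^jG|+\sum_{j<k}|\nabla^js|.
\]
Now $\|f\|_{L^2(\mathcal C_L)}\sim\|f/r\|$, and we conclude by Hardy's
inequality $\|v/r\|_{L^2(B_4)}\lesssim\|v\|_{H^1(B_4)}$.
\end{proof}

\section{Linear remainder estimates}\label{sec:linear}

In this section $L$ is sufficiently small, depending on $C_0$, and
$\e\le L$.

\subsection{The quotient estimate}

\begin{proposition}\label{prop:main}
Let $G\in\mathscr X$, $Q=G_x/u$ and
$F=\cT[\Gamma_s]\Delta G+\cT[G]\beta-\e\Delta^2G$. Then
\[
 \|\nabla Q\|\lesssim L^{\frac16}\|F\|,\qquad
 \sum_{k=2}^4h^{k-1}\|G\|_{H^k}\lesssim\|F\|.
\]
\end{proposition}

\begin{proof}
Put $\zeta=\Delta G\in H^2(D)$. The end conditions give
\begin{equation}\label{zetabc}
 \zeta|_{x=0}=0,\qquad\zeta_x|_{x=L}=0.
\end{equation}
We have $u\zeta_x-G_x\Delta u=\dv(u^2\nabla Q)$ and
$\Delta u=r\beta_r+2\beta+2\Delta_\xi\Gamma_s$. Therefore
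\begin{equation}\label{maineq}
 \dv(u^2\nabla Q)-\e\Delta\zeta+J_1+J_2=F,
\end{equation}
where
\[
 J_1=2(\beta+\Delta_\xi\Gamma_s)G_x,\qquad
 J_2=(2G+rG_r)\beta_x-\gamma\,r\zeta_r.
\]
Let $\lambda=L^{-1/2}$, $\omega=1-\lambda x$ and $\Phi=\omega Q$. Note
that $\frac12\le\omega\le1$ and $h\lambda\le1$. We shall test
\eqref{maineq} with $\Phi_x=\omega Q_x-\lambda Q$, which lies in $H^1$ and
vanishes on $\Sigma$. Set
\[
 X=\|\nabla Q\|,\qquad A_1=\|u\nabla Q\|,\qquad
 A_2=h\|\sqrt u\,\Delta Q\|.
\]

\medskip\noindent\textit{Step 1: Bounds in terms of $X$ and $A_2$.}
Since $|\nabla u|\lesssim Y^{-1}$, the inequalities \eqref{poincare} and
\eqref{hardy} give
\begin{equation}\label{low1}
 \|Q/Y\|+\|G_x\|_{H^1}+\|G\|_{H^1}\lesssim X.
\end{equation}
At $x=0$ we have $\Phi_x=-(\alpha+\lambda)Q$ by \eqref{Qbc}. Hence
\eqref{poincare} and the choice of $\lambda$ give
\begin{equation}\label{low2}
 \|\nabla\Phi\|+\|Q\|_{x=0}+\|\Phi_x\|_{x=0}\lesssim X.
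\end{equation}
Next,
\begin{equation}\label{zetax}
 \zeta_x=\Delta(uQ)=u\Delta Q+2\nabla_\xi u\cdot\nabla_\xi Q+R,\qquad
 R=2u_xQ_x+Q\Delta u.
\end{equation}
By \eqref{A2} and \eqref{A3}, $h|R|\lesssim u(|Q_x|+|Q|/Y)$ and
$h|\nabla u|\lesssim1$. Since $\mathscr X\subset\mathscr V$,
Lemma~\ref{lem:elliptic} and \eqref{poincare} now give
\begin{equation}\label{low3}
 h\|R/u\|\lesssim X,\qquad
 h\|G\|_{H^2}\lesssim h\|\zeta\|\le h\|\zeta_x\|\lesssim X+A_2.
\end{equation}

By \eqref{A1}, \eqref{A2} and \eqref{low1},
\begin{equation}\label{Jbounds}
 \|J_1\|+h\|G_x\Delta u\|\lesssim X,\qquad
 h\|J_2\|\lesssim X+h^2\|G\|_{H^3}.
\end{equation}
We solve \eqref{maineq} for $\e\Delta^2G$ and apply
Lemma~\ref{lem:elliptic}. This gives
\begin{align*}
 h^3\|G\|_{H^4}&\lesssim X+A_2+h\|F\|+h^2\|G\|_{H^3},\\
 h^2\|G\|_{H^3}&\lesssim
   \bigl(h\|G\|_{H^2}\bigr)^{\frac12}\bigl(h^3\|G\|_{H^4}\bigr)^{\frac12}.
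\end{align*}
Also, $\e^2\|\zeta_x\|_{x=0}^2\le2\,h\|\zeta_x\|\cdot h^3\|\zeta_{xx}\|$
by \eqref{poincare} and \eqref{zetabc}. With \eqref{low3} and Young's
inequality, we conclude that
\begin{equation}\label{high}
 \sum_{k=2}^4h^{k-1}\|G\|_{H^k}+\e\|\zeta_x\|_{x=0}\lesssim X+A_2+\|F\|.
\end{equation}

\medskip\noindent\textit{Step 2: The Rayleigh term.}
We have
\[
 \nabla Q\cdot\nabla\Phi_x
 =\tfrac\omega2\,\p_x|\nabla Q|^2-\lambda|\nabla Q|^2-\lambda Q_x^2.
\]
Green's formula and an integration by parts in $x$ therefore give
\[
 (\dv(u^2\nabla Q),\Phi_x)
 =\frac\lambda2A_1^2+\lambda\|uQ_x\|^2+\int_D\omega uu_x|\nabla Q|^2
 +\Bigl[\int_{B_4}u^2\Bigl(Q_x\Phi_x-\frac\omega2|\nabla Q|^2\Bigr)
  \Bigr]_{x=0}^{x=L}.
\]
At $x=L$ we have $Q=0$, so the last integrand is
$\frac12\omega u^2Q_x^2\ge0$. The contribution of $x=0$ is
$\int u^2(\frac12|\nabla Q|^2-Q_x\Phi_x)\ge-\frac12\|u\Phi_x\|_{x=0}^2$.
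By \eqref{low2},
\begin{equation}\label{rayleigh}
 (\dv(u^2\nabla Q),\Phi_x)\ge\frac\lambda2A_1^2-CX^2.
\end{equation}

\medskip\noindent\textit{Step 3: The viscous term.}
By \eqref{zetabc} and $\Phi|_{x=L}=0$,
\begin{align*}
 -(\zeta_{xx},\Phi_x)&=(\zeta_x,\Phi_{xx})+(\zeta_x,\Phi_x)_{x=0},\\
 -(\Delta_\xi\zeta,\Phi_x)&=(\nabla_\xi\zeta,\nabla_\xi\Phi_x)
  =-(\nabla_\xi\zeta_x,\nabla_\xi\Phi)
  =(\zeta_x,\Delta_\xi\Phi)-(\zeta_x,\Phi_r)_\Sigma.
\end{align*}
By \eqref{zetax}, $u\Delta Q\in H^1$. Its trace on $\Sigma$ is zero,
because $u\Delta Q/Y\in L^2$. Hence $\zeta_x=2u_rQ_r$ on $\Sigma$. Since
$\Delta\Phi=\omega\Delta Q-2\lambda Q_x$, we obtain
\[
 -\e(\Delta\zeta,\Phi_x)=\e(\zeta_x,\omega\Delta Q)
 -2\e\int_\Sigma\omega u_rQ_r^2
 -2\e\lambda(\zeta_x,Q_x)+\e(\zeta_x,\Phi_x)_{x=0}.
\]
Insert \eqref{zetax} in the first term, and put
$\mathbf a=\e\omega\,(0,\nabla_\xi u)$. The contribution of $R$ and the
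last two terms are controlled by \eqref{low2}, \eqref{low3} and
\eqref{high}. Thus
\begin{equation}\label{visc1}
 -\e(\Delta\zeta,\Phi_x)\ge\frac12A_2^2
 +2(\mathbf a\cdot\nabla Q,\Delta Q)-2\e\int_\Sigma\omega u_rQ_r^2
 -CX(X+A_2+\|F\|).
\end{equation}
For the second term we use Rellich's identity
\[
 2(\mathbf a\cdot\nabla Q)\Delta Q
 =\dv\bigl(2(\mathbf a\cdot\nabla Q)\nabla Q-|\nabla Q|^2\mathbf a\bigr)
 +|\nabla Q|^2\dv\mathbf a-2\sum_{i,j}\p_ia_j\,\p_iQ\,\p_jQ.
\]
Since $|\nabla\mathbf a|\lesssim\e\rho^{-2}+\e\lambda\rho^{-1}\lesssim1$,
the last two terms integrate to $O(X^2)$. By \eqref{Qbc}, the flux through
$\Sigma$ is $\e\int_\Sigma\omega u_rQ_r^2$, the flux through $x=L$ is
zero, and the flux through $x=0$ is
\[
 \e\int_{x=0}\alpha\nabla_\xi u\cdot\nabla_\xi(Q^2)
 =-\e\int_{x=0}Q^2\dv_\xi(\alpha\nabla_\xi u)=O(X^2).
\]
Here we used $|\dv_\xi(\alpha\nabla_\xi u)|\lesssim\rho^{-2}\le\e^{-1}$
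and \eqref{low2}. The wall terms in \eqref{visc1} thus add up to
$-\e\int_\Sigma\omega u_rQ_r^2$. This is nonnegative, because $u$ is
positive in $D$ and zero on $\Sigma$. Hence
\begin{equation}\label{viscous}
 -\e(\Delta\zeta,\Phi_x)\ge\frac12A_2^2-CX(X+A_2+\|F\|).
\end{equation}

\medskip\noindent\textit{Step 4: The $J$ terms.}
The function $J_2\in H^1$ vanishes at $x=0$, and $\Phi$ vanishes at $x=L$.
So $(J_2,\Phi_x)=-(\p_xJ_2,\Phi)$. Integrating the terms containing
$\zeta$ by parts in $\xi$, we find
\[
 (J_2,\Phi_x)=-\bigl(\p_x[(2G+rG_r)\beta_x],\Phi\bigr)
 -\bigl(\zeta_x,\dv_\xi(\gamma\Phi\xi)\bigr)
 -\bigl(\zeta,\dv_\xi(\gamma_x\Phi\xi)\bigr).
\]
Since $|\beta_x|+|\beta_{xx}|\lesssim Y^{-1}$, the first term is $O(X^2)$
by \eqref{low1}. By \eqref{A1}, both divergences are bounded by
$Ch(|\nabla Q|+|Q|/Y)$, so \eqref{low3} controls the other two terms.
Together with \eqref{low2} and \eqref{Jbounds}, this gives
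\begin{equation}\label{Jterms}
 |(F-J_1-J_2,\Phi_x)|\lesssim X(X+A_2+\|F\|).
\end{equation}

\medskip\noindent\textit{Step 5: Absorption.}
Put $E^2=\lambda A_1^2+A_2^2$. By \eqref{maineq}, \eqref{rayleigh},
\eqref{viscous} and \eqref{Jterms},
\begin{equation}\label{energy}
 E^2\lesssim X(X+E+\|F\|).
\end{equation}
It remains to show that $X$ is small relative to $E$. For $0<\delta\le1$,
let $\eta=\chi(y/\delta)$. By Green's formula and \eqref{Qbc},
\[
 X^2=\int_D(1-\eta)|\nabla Q|^2-\int_DQ\,\nabla\eta\cdot\nabla Q
     -\int_D\eta\,Q\Delta Q+\int_{x=0}\eta\alpha Q^2.
\]
On the support of $1-\eta$ we have $u\gtrsim\delta$, and
$|\nabla\eta|\lesssim Y^{-1}$. By \eqref{low1}, the first two integrals
are therefore $O(\delta^{-1}A_1X)$. On the support of $\eta$ we have
$Y^2\lesssim\delta h^2u$, so the third is $O(\delta^{1/2}A_2X)$. The last
is $O(LX^2)$ by \eqref{poincare}, and is absorbed. With $\delta=L^{1/6}$,
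we get
\[
 X\lesssim\delta^{-1}A_1+\delta^{\frac12}A_2\lesssim L^{\frac1{12}}E.
\]
For small $L$, \eqref{energy} now gives $E\lesssim L^{1/12}\|F\|$, and
hence $X\lesssim L^{1/6}\|F\|$. The second assertion follows from
\eqref{high}.
\end{proof}

\subsection{The scalar swirl estimate}

\begin{lemma}\label{lem:swirl}
Let $z=(G,s)\in\mathscr X\times\mathscr V$ and $Q=G_x/u$, and let $F_2$ be
the second component of $\cL z$. Then
\[
 \|\p_x(s_ss)\|+h\|s\|_{H^1}+h^2\|s\|_{H^2}
 \lesssim\mathcal N:=\|\nabla Q\|+h^{-1}\|F_2\|.
\]
\end{lemma}

\begin{proof}
Put $a=\|\sqrt u\,s_x\|$ and $b=h\|\nabla s\|$. Since $u$ is comparable to
a function of $Y$ alone, \eqref{poincare} gives
$\|\sqrt u\,s\|\lesssim La$, as well as $h\|s\|\le Lb$. The equation reads
\[
 us_x-\e\Delta s=F_2+ug,\qquad
 g=\frac\gamma u(rs_r+2s)-\frac{s_{s,x}}u(2G+rG_r)+Q(rs_{s,r}+2s_s).
\]
By \eqref{A1}, \eqref{A3} and \eqref{low1}, $\|g\|\lesssim\mathcal N+b$.

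We test with $s_x$. Since
$-2(\Delta s,s_x)=\|s_x\|_{x=0}^2+\|\nabla_\xi s\|_{x=L}^2\ge0$, we get
$a^2\lesssim\mathcal Nb+a(\mathcal N+b)$. Thus $a\lesssim\mathcal N+b$.
Testing with $s$ gives
\[
 b^2=(F_2+ug-us_x,s)\lesssim L\mathcal Nb+La(\|g\|+a)
 \lesssim L(\mathcal N+b)^2.
\]
So $a+b\lesssim\mathcal N$ for small $L$. The equation and
Lemma~\ref{lem:elliptic} then give $\e\|s\|_{H^2}\lesssim\mathcal N$.
Finally, $\|\p_x(s_ss)\|\lesssim a$ by \eqref{A3}.
\end{proof}

\subsection{The coupled linear estimate}

\begin{proposition}\label{prop:linear}
The map $\cL:\mathscr X\times\mathscr V\to L^2_{\rm rad}(D)^2$ is an
isomorphism, and $\|z\|_*\lesssim|\cL z|_*$.
\end{proposition}

\begin{proof}
Let $\cL z=(F_1,F_2)$. Proposition~\ref{prop:main} applies with
$F=F_1-2\p_x(s_ss)$. Together with Lemma~\ref{lem:swirl}, it gives
\[
 \|F\|\lesssim\|F_1\|+\mathcal N,\qquad
 \mathcal N\lesssim L^{\frac16}\|F\|+h^{-1}\|F_2\|.
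\]
For small $L$, it follows that
$\|F\|+\mathcal N\lesssim\|F_1\|+h^{-1}\|F_2\|$. The same two results then
give $\|z\|_*\lesssim h(\|F\|+\mathcal N)\lesssim|\cL z|_*$. In
particular, $\cL$ is injective.

By Lemma~\ref{lem:elliptic}, $z\mapsto-\e(\Delta^2G,\Delta s)$ is an
isomorphism. The remaining part of $\cL$ is bounded from $H^3\times H^1$
to $L^2\times L^2$, so it is compact on $\mathscr X\times\mathscr V$. By
the Fredholm alternative, $\cL$ is onto.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (i) was proved in Section~\ref{sec:profiles}. For part (ii), choose
$L_0$ so that Proposition~\ref{prop:linear} holds for $L\le L_0$, and fix
such an $L$.

\medskip\noindent\textit{Existence.}
In dimension five, $H^4\subset W^{1,\infty}$, $H^2\subset L^{10}$ and
$H^1\subset L^{5/2}$. Therefore
\[
 |\cB(z,z')|_*\le C_L\bigl(h\|G\|_{H^4}\|G'\|_{H^3}
  +h\|s\|_{H^2}\|s'\|_{H^2}+\|G\|_{H^4}\|s'\|_{H^1}\bigr).
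\]
In terms of the quantity $[z]\le\|z\|_*$ of Lemma~\ref{lem:norms}, this
gives
\begin{equation}\label{bilinear}
 \e^{\frac72}|\cB(z,z')|_*\le C_Lh\,[z]\,\|z'\|_*.
\end{equation}
By \eqref{A4}, $\e^{-7/2}|\cE(Z_s)|_*\lesssim h^{N-6}$. For small $\e$,
Proposition~\ref{prop:linear} and \eqref{bilinear} show that
\[
 z\mapsto-\cL^{-1}\bigl(\e^{-\frac72}\cE(Z_s)+\e^{\frac72}\cB(z,z)\bigr)
\]
maps the ball $\|z\|_*\le1$ to itself with Lipschitz constant at most
$\frac12$. Its fixed point $z$ solves \eqref{remainder}, and
\begin{equation}\label{size}
 \|z\|_*\lesssim h^{N-6}\le h^2.
\end{equation}
By Lemma~\ref{lem:norms}, $\|z\|_{\mathscr Z_\e}\le C_Lh^{1/2}\le1$ for
small $\e$.

\medskip\noindent\textit{Uniqueness.}
Let $z'$ be a solution with $\|z'\|_{\mathscr Z_\e}\le1$. Then
$[z']\lesssim1$ by Lemma~\ref{lem:norms}, and
\[
 \cL(z-z')=-\e^{\frac72}\bigl(\cB(z-z',z)+\cB(z',z-z')\bigr).
\]
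Proposition~\ref{prop:linear} and \eqref{bilinear} give
$\|z-z'\|_*\le C_Lh\|z-z'\|_*$. Hence $z'=z$ for small $\e$.

\medskip\noindent\textit{The velocity and the pressure.}
By Lemma~\ref{lem:3d}, the divergence-free field
$\bU=\bU[Z_s+\e^{7/2}z]$ belongs to $H^2(\mathcal C_L)$. It vanishes on
the wall and satisfies \eqref{ends}, by Proposition~\ref{prop:approx} and
the boundary conditions in $\mathscr X\times\mathscr V$.

The field $\mathbf F=\bU\cdot\nabla\bU-\e\Delta\bU$ is in
$L^2(\mathcal C_L)$. By \eqref{curl}, $\mathbf F^\theta=0$ and the form
$\mathbf F^xdx+\mathbf F^rdr$ is closed on $(0,L)\times(0,1)$. So
$\mathbf F=-\nabla P$ for $r>0$, with $P(x,r)$ unique up to a constant.
Integration in $r$ gives $|P|\le c(x)(1+|\log r|)^{1/2}$ with
$c\in L^2(0,L)$, so $P\in L^2(\mathcal C_L)$. Almost every line in each
Cartesian direction misses the axis. Hence $P\in H^1(\mathcal C_L)$, and
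\eqref{NS} holds in all of $\mathcal C_L$.

Finally, Agmon's inequality in the three-dimensional domain
$\mathcal C_L$ and Lemma~\ref{lem:3d} give
\[
 \|\bU[z]\|_\infty
 \le C_L\|\bU[z]\|_{H^1(\mathcal C_L)}^{\frac12}
        \|\bU[z]\|_{H^2(\mathcal C_L)}^{\frac12}
 \le C_Lh^{-\frac52}\|z\|_*.
\]
By \eqref{size},
$\|\bU-\bU[Z_s]\|_\infty=h^7\|\bU[z]\|_\infty\le C_Lh^{N-3/2}$, which is
\eqref{error}.\qed

\end{document}
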